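\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\newcommand{\cat}{\mathrm{CAT}}
\newcommand{\pc}{\operatorname{pc}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Local connectivity of boundaries of virtually special groups]
{Local connectivity of boundaries of virtually special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that if one $\cat(0)$ boundary of a virtually compact special group is locally connected with a H\"older modulus, then so is every $\cat(0)$ boundary of every commensurable group. We also give a combinatorial condition on the cube complex that decides when this happens.
\end{abstract}

\maketitle

\centerline{0. Introduction}

\medskip

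A one-ended word hyperbolic group has locally connected boundary. Bestvina and Mess \cite{BM} reduced this to the absence of cut points, which was established by Bowditch \cite{Bo} and Swarup \cite{Sw}. Bonk and Kleiner \cite{BK} later made the conclusion quantitative. For $\cat(0)$ groups there are two new difficulties. Certain splittings force non-local connectivity \cite{MR}, and the boundary depends on the space on which the group acts \cite{CK}.

Mihalik, Ruane and Tschantz \cite{MRT} dealt with both difficulties for many right-angled Coxeter groups. Let $W$ be such a group, with presentation graph $\Gamma$. A {\it virtual factor separator} (VFS) is a triple $(C,C_1,K)$ of sets of vertices such that $C$ separates $\Gamma$, $\langle C_1\rangle$ has finite index in $\langle C\rangle$, $K\subset lk(C_1)$, and $\langle K\rangle$ is infinite. A {\it product separator} is a separating join of two sets that generate infinite subgroups. Suppose $W$ is one-ended and $\Gamma$ is not a join. The main theorem of \cite{MRT} says that if $\Gamma$ has neither kind of separator, then all $\cat(0)$ boundaries of $W$ are locally connected. If there is a VFS, none of them is \cite[Theorem 3.2]{MRT}.

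Camp and Mihalik \cite{CM} removed the hypothesis on product separators when $W$ contains no $\mathbb Z^3$. Hruska and Ruane \cite{HR} characterized local connectivity for groups with isolated flats, whose boundary does not depend on the space. Cordes--Levcovitz \cite{CL} and Mu \cite{Mu} showed that the hypotheses of \cite{MRT} also govern the Morse boundary and the boundary of the coned-off Davis complex.

We work with all {\it virtually special} groups, that is, groups with a finite index subgroup that is the fundamental group of a compact special cube complex \cite{HW}. They include right-angled Coxeter and Artin groups, and cubulated hyperbolic groups \cite{Ag}. We use a quantitative form of local connectivity. Call $\partial X$ {\it H\"older connected} if, for some $\theta>0$ and all large $T$, two rays from the base point that stay within distance $1$ for time $T$ lie in a connected set of rays that stay within distance $1$ of the first for time $T^\theta$. This implies that $\partial X$ is locally connected.

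\medskip

\noindent{\bf Main Theorem.} {\it Suppose two commensurable virtually special groups act geometrically on $\cat(0)$ spaces $X$ and $X'$. Then $\partial X$ is H\"older connected if and only if $\partial X'$ is.}

\medskip

The property can therefore be read from one cube complex $Y$. Use distance to a hyperplane as a height function on $Y$. We say $Y$ has {\it no local factor separator} if, far from the hyperplane, each ascending link is non-empty, connected, and adjacent to every level edge. {\it Connected levels} is a large scale version of this condition (see Definition \ref{levels}). Direct products reduce to their factors, and the remaining case is the following.

\medskip

\noindent{\bf Theorem \ref{criterion}.} {\it Suppose $G$ is the fundamental group of a compact special cube complex with universal cover $Y$, and $G$ is neither cyclic nor virtually a product of two infinite groups. The $\cat(0)$ boundaries of $G$ are H\"older connected if and only if $Y$ has connected levels. This holds if $Y$ has no local factor separator.}

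\medskip

For the Davis complex, the link condition follows from the absence of a VFS. This gives the theorem of \cite{MRT} without the hypothesis on product separators, with a modulus, and for the whole commensurability class.

\medskip

\noindent{\bf Corollary \ref{racg}.} {\it Suppose $W$ is a one-ended right-angled Coxeter group and $\Gamma$ is not a join. Let a group commensurable with $W$ act geometrically on a $\cat(0)$ space $X$. Then $\partial X$ is H\"older connected if and only if $\Gamma$ has no VFS.}

\medskip

We do not prove that local connectivity with no modulus is independent of the space. The modulus is used to sum the errors made at successive scales. Nor do we treat groups that are only quasi-isometric.

The proof in \cite{MRT} depends on tracking $\cat(0)$ geodesics by Cayley graph geodesics, which is done with the reflections. For special groups such tracking fails, already for sheared actions of $F_2\times\mathbb Z$. We show instead that two ways of extending a path can imitate each other: prolonging a geodesic of $X$, and moving straight away from a hyperplane of $Y$.

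Sections 1 and 2 collect facts about special groups and $\cat(0)$ spaces. Section 3 translates H\"older connectivity into an extension property for certain separating subsets of the group. Sections 4 and 5 show that the two kinds of extension simulate each other with polynomial loss, and they contain the main work. The results above are proved in Section 6.

\section{Special group preliminaries}

Let $A$ be a right-angled Artin group on a finite set $S$ of letters. We identify $A$ with the vertex set of the universal cover of its Salvetti complex.

\begin{defn}[Special pair]
A {\it special pair} $(G,Y)$ consists of a non-empty convex subcomplex $Y$ of this cover and a subgroup $G\le A$ that preserves $Y$ and acts cocompactly on it.
\end{defn}

By \cite{HW}, every compact special cube complex gives a special pair. Write $|x,y|$ for the edge path metric of $Y$. For the purpose of distances and gates (nearest point projections), a hyperplane is identified with its carrier. Each hyperplane is labeled by a letter, and crossing hyperplanes have distinct commuting labels. So hyperplanes with the same label that separate two given sets are nested.

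We freely use Helly's property for convex subcomplexes, and the following standard facts. A shortest path between two convex subcomplexes crosses exactly the hyperplanes separating them. The convex hull of a bounded neighborhood of a convex subcomplex lies in a bounded neighborhood of it. A $\cat(0)$ geodesic of $Y$ is a geodesic for the $\ell^1$ metric, which extends $|\cdot,\cdot|$.

For $B\subset S$, let $A_B=\langle B\rangle$, and let $B^\perp$ be the set of letters outside $B$ that commute with all of $B$. A non-empty $B$ is {\it irreducible} if it is not a disjoint union of two non-empty commuting sets. A {\it parabolic} subgroup is a conjugate $P=xA_Bx^{-1}$. We call $P$ irreducible if $B$ is, and put $P^\perp=xA_{B^\perp}x^{-1}$.

The normalizer of $P$ is $P\times P^\perp$. Nested parabolic subgroups are simultaneously conjugate to some $A_{B'}\le A_B$, and each $H\le A$ lies in a least parabolic subgroup $\pc(H)$; see \cite{AM}. Parabolic subgroups are closed under roots, so $\pc(H)$ is unchanged on passing to finite index. The {\it rank} of $H$ is the number of letters of $\pc(H)$, and $H$ is {\it irreducible} if $\pc(H)$ is. For $H\le G$, put $H^\perp=G\cap\pc(H)^\perp$. Then $H\le H^{\perp\perp}$ and $H^{\perp\perp\perp}=H^\perp$.

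For a vertex $x$ of $Y$, the {\it leaf} $Y_B(x)$ is the convex subcomplex spanned by $Y\cap xA_B$. Its $G$-translates are equal or disjoint, so $G\cap xA_Bx^{-1}$ acts cocompactly on it. There are finitely many orbits of leaves, which makes all constants below uniform. For disjoint commuting $B$ and $B'$ we have $Y_{B\cup B'}(x)=Y_B(x)\times Y_{B'}(x)$.

The first lemma is well known; compare \cite{Fi}. The letter $Z$ denotes a centralizer.

\begin{lemma}\label{alg}
Let $P$ be parabolic with irreducible factors $P_i$. Put $H=G\cap P$ and $H_i=G\cap P_i$, and suppose $\pc(H)=P$.
\begin{enumerate}
\item $P=xA_Bx^{-1}$ for a vertex $x$ of $Y$, so $(H,Y_B(x))$ is a special pair.
\item $\prod H_i$ has finite index in $H$, and $\pc(H_i)=P_i$.
\item Either $H_i$ is infinite cyclic and $H_i\times P_i^\perp$ has finite index in $Z_A(H_i)$, or $H_i$ is acylindrically hyperbolic and $Z_A(H_i)=P_i^\perp$.
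\item A finite index subgroup of $Z_G(H)$ lies in $H\times H^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=yA_By^{-1}$, and take a vertex $x$ of $Y$ nearest to $yA_B$. For $g\in H$, the vertex $gx$ is also nearest, so the hyperplanes separating $x$ from $gx$ cross $yA_B$. Thus $H\le xA_Bx^{-1}$, which gives (1). The group $\prod H_i$ is cocompact on $Y_B(x)$, which gives (2).

By \cite[Theorem 2.12]{MO}, an irreducible subgroup of $A$ is cyclic or acylindrically hyperbolic. By \cite{Se}, the centralizer of $c\ne1$ is the product of $\pc(c)^\perp$ with one maximal cyclic subgroup in each irreducible factor of $\pc(c)$. So if $c$ centralizes $H_i$, then $P_i$ lies in $\pc(c)^\perp$ or in a factor of $\pc(c)$. In the first case $c\in P_i^\perp$. In the second, $H_i$ lies in a maximal cyclic subgroup $C$, and $c\in C\times P_i^\perp$. This proves (3). Finally, (4) follows from (3) and $\bigcap(H_i\times P_i^\perp)=\prod H_i\times P^\perp$.
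\end{proof}

Let $h,h'$ be disjoint hyperplanes. Let $B=B(h,h')$ be the set of labels of $h$, $h'$ and the hyperplanes separating them. A hyperplane that crosses both $h$ and $h'$ has its label in $B^\perp$. Let $x$ be the first vertex of a shortest path from $h$ to $h'$, and put
$$P(h,h')=xA_Bx^{-1},\qquad N(h,h')=Y_{B\cup B^\perp}(x),\qquad \Sigma(h,h')=Y_{B^\perp}(x).$$
Two choices of $x$ differ by an element of $A_{B^\perp}$, so these are well defined. We call $N$ the {\it region} and $\Sigma$ the {\it slice} of the pair. The slice lies in the carrier of $h$, and $P$ determines $N$.

Both $h$ and $h'$ cross $Y_B(x)$. The set $B$ is irreducible, since otherwise one of the hyperplanes defining it would cross $h$ in this leaf. If a second pair of disjoint hyperplanes is chosen among $h$, $h'$ and those separating them, then $Y_B(x)$ contains a shortest path joining that pair. So $B$ and $P$ can only shrink on passing to such a pair, and {\it if $B$ is unchanged then so are $P$ and $N$}.

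The next lemma is a form of the bridge lemma of \cite{BC,CFI}.

\begin{lemma}\label{bridge}
If $q\in h$ and $q'\in h'$ are vertices, then some geodesic from $q$ to $q'$ meets $N(h,h')$, and $|q,\Sigma(h,h')|\le 2|q,q'|$. A hyperplane that crosses $h$ and $h'$ crosses $\Sigma(h,h')$.
\end{lemma}

\begin{proof}
Let $x,x'$ be the ends of a shortest path from $h$ to $h'$. Take a closest pair $u,v$ in the intervals between $q,q'$ and between $x,x'$. A hyperplane separating $u$ from $v$ separates $\{q,q'\}$ from $\{x,x'\}$, so it crosses $h$ and $h'$. Thus $u\in Y_{B^\perp}(v)\subset N$, and $|u,\Sigma|=|v,x|\le|q,q'|$. This gives the first sentence. If a hyperplane crossed $h$ and $h'$ but not $N$, we could choose $q,q'$ on its far side from $N$, which is impossible. Since its label is in $B^\perp$, it crosses $\Sigma$.
\end{proof}

\begin{defn}[Chain]
A {\it chain} of length $m$ is a sequence $h_0,\dots,h_m$ of disjoint hyperplanes, each separating its two neighbors. Its {\it width} is the least of the numbers $|B(h_{i-1},h_i)|$. It is {\it non-abelian} if each group $G\cap P(h_{i-1},h_i)$ is non-abelian. It is {\it pure} if $B(h_{i-1},h_i)=B(h_0,h_m)$ for all $i$.
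\end{defn}

All pairs in a pure chain have the same $B$, $P$ and $N$. By Lemma \ref{bridge}:

\smallskip

\noindent$(*)$ {\it An edge path of length $\ell$ that meets $j+1$ hyperplanes of a pure chain has a vertex, on one of them, within $2\ell/j$ of $N$.}

\begin{lemma}\label{pure}
A chain of length $m^{|S|}$ has a pure subchain of length $m$. Every sufficiently long pure chain satisfies $\pc(G\cap P)=P$.
\end{lemma}

\begin{proof}
Cut the chain into $m$ equal blocks. Either the ends of the blocks form a pure chain, or some block has a smaller set $B$ and we repeat the argument in that block.

If $\pc(G\cap P)\neq P$, then $Y_B(x)$ lies uniformly close to a leaf that omits some letter $b\in B$. Geodesics in $Y_B(x)$ then have boundedly many edges labeled $b$. A geodesic across a pure chain of length $m$ has at least $m/2$ of them.
\end{proof}

From now on pure chains are long enough for this lemma. A pure chain is {\it narrow} if $G\cap P^\perp$ is trivial, and {\it wide} otherwise. The slices of narrow chains have uniformly bounded diameter.

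\section{$\cat(0)$ spaces and their boundaries}

All $\cat(0)$ spaces are proper; see \cite{BH} for background. Boundary points are identified with rays from a base point. Constants in $O(\cdot)$ depend only on the group actions and on constants already fixed, and $u\gtrsim v$ means $v=O(u)$.

\begin{defn}[H\"older connected]
The boundary $\partial X$ is {\it H\"older connected} if there is $\theta\in(0,1)$ such that the following holds for all large $T$. Whenever $d(\eta(T),\eta'(T))\le1$, there is a connected set $\Lambda\subset\partial X$ containing $\eta$ and $\eta'$ with $d(\zeta(T^\theta),\eta(T^\theta))\le1$ for all $\zeta\in\Lambda$.
\end{defn}

In the metric on $\partial X$ studied by Moran \cite{Mor}, this says that points at small distance $\epsilon$ lie in a connected set of diameter $O(\epsilon^\theta)$. It therefore implies local connectivity. By convexity of the metric, the bounds $1$ can be replaced by any other constants at the cost of decreasing $\theta$. So the property does not depend on the base point, and it is unchanged on passing to a quasi-dense closed convex subspace.

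\begin{lemma}\label{join}
$\partial(X_1\times X_2)$ is H\"older connected if and only if $\partial X_1$ and $\partial X_2$ are.
\end{lemma}

\begin{proof}
We may assume both factors are unbounded. A ray has the form $(\eta_1(a_1t),\eta_2(a_2t))$ with $a_1^2+a_2^2=1$. Suppose both factors are H\"older connected, and take two rays that are within $1$ at time $T$. Their speeds $a_i$ differ by at most $1/T$, and we first make the speeds equal. If $a_i\ge T^{-1/2}$, the $i$th coordinates are within $2$ at time $\sqrt T$, and we join them in $\partial X_i$. If $a_i<T^{-1/2}$, we change the $i$th coordinate by passing through the ray with $a_i=0$. All rays used stay boundedly close for a time that is a fixed power of $T$.

Conversely, apply the definition to two rays with $a_1=a_2$ and the same $\eta_2$. The speeds on $\Lambda$ are within $T^{-\theta}$ of $1/\sqrt2$, so $\Lambda$ projects continuously to a suitable subset of $\partial X_1$.
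\end{proof}

The {\it defect} of a pair $x,z$, seen from $p$, is
$$\Delta_p(x,z)=d(p,x)+d(x,z)-d(p,z).$$

\begin{lemma}\label{defect}
Put $\lambda=\sqrt{2d(x,z)\Delta_p(x,z)}$.
\begin{enumerate}
\item $\Delta_p(x,z)\le\Delta_p(x,w)+\Delta_p(w,z)$, with equality if $w\in[x,z]$.
\item $[p,z]$ passes within $\lambda$ of $x$.
\item If $Q$ is convex, $[p,x]$ passes within $\epsilon$ of $Q$, and $d(x,Q)>\epsilon+2\lambda$, then $[x,z]$ stays at distance at least $d(x,Q)-\lambda$ from $Q$.
\item If $u\in[p,x]$, $d(u,x)=r$, $d(x,z)\le(1+\delta)r$ and $d(u,z)\ge(2-\delta)r$, where $\delta\le1$, then $\Delta_p(x,z)=O(r\sqrt\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the triangle inequality. For (2), put $b=d(x,z)$ and $\Delta=\Delta_p(x,z)$. If $b\le\Delta$, use the point $z$. Otherwise the projection $x'$ of $z$ to the ball of radius $d(p,x)$ about $p$ satisfies $d(x,x')^2\le b^2-(b-\Delta)^2\le\lambda^2$.

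For (3), let $w\in[x,z]$. By (1) and (2), $[p,w]$ has a point $x'$ within $\lambda$ of $x$, and hence an earlier point within $\epsilon+\lambda$ of $Q$. So the convex function $d(\cdot,Q)$ increases from $x'$ to $w$.

In (4), $[u,z]$ passes within $3r\sqrt\delta$ of $x$. Up to that point the convex function $d(p,\cdot)$ has average slope $1-O(\sqrt\delta)$ along $[u,z]$. It has at least this slope afterwards.
\end{proof}

Suppose $G$ acts geometrically on $X$. Call a subgroup {\it convex} if it acts cocompactly on a non-empty closed convex subset. The first part of the next lemma is Ruane's argument \cite{Ru}.

\begin{lemma}\label{convex}
\begin{enumerate}
\item The centralizer of a finitely generated subgroup is convex.
\item If $K$ is convex, so is $KZ_G(K)$. If $K$ also has trivial center, the convex set can be taken to be $X_1\times X_2$ with the product action of $K\times Z_G(K)$.
\item If $G=\langle c\rangle\times H$ with $c$ of infinite order, then $G$ preserves a closed convex set $\mathbb R\times X_2$, where $c$ translates the first factor and $H$ acts geometrically on $X_2$.
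\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k_i$ be generators. For large $r$, the set $Q$ on which all $k_i$ have displacement at most $r$ is non-empty, closed and convex. If an orbit point $gx$ is boundedly close to $Q$, the elements $g^{-1}k_ig$ lie in a fixed finite set. So these $g$ lie in finitely many right cosets of the centralizer.

(2) The union of the minimal non-empty closed convex $K$-invariant sets is a closed convex product $X_1\times X_2$. The minimal sets are the $X_1\times\{y\}$, and $K$ acts trivially on $X_2$ \cite[Remark 39]{Mon}. The group $Z_G(K)$ preserves this product. The group $K$ is cocompact on $X_1$, and each $\{x\}\times X_2$ lies in a set $Q$ as in (1). So $KZ_G(K)$ is cocompact on the product.

By minimality, an isometry of $X_1$ that commutes with $K$ has constant displacement. If it is non-trivial, it has an unbounded orbit, and this lies in a set $Q$. By (1), applied to $K$ and $X_1$, the center of $K$ is then infinite.

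(3) Use the minimal set of $c$; see \cite[II.6.8, II.6.10]{BH}.
\end{proof}

Now let $(G,Y)$ be a special pair, with $G$ acting geometrically on $X$. We regard vertices of $Y$ as points of $X$ by means of an equivariant quasi-isometry. A path of length $\ell$ in $X$ between two vertices is followed, within bounded distance, by an edge path of length $O(\ell+1)$. When we say that the path meets a hyperplane, we refer to this edge path.

\begin{lemma}\label{envelope}
Suppose $G$ is irreducible.
\begin{enumerate}
\item The region $N$ of a wide pure chain lies in a subcomplex $\widehat N$, its {\rm envelope}, such that $(\widehat H,\widehat N)$ is a special pair for a convex subgroup $\widehat H\le G$ of smaller rank. The envelopes can be chosen in finitely many orbits.
\item Each slice of a non-abelian pure chain is at uniformly bounded Hausdorff distance from a convex subset of $X$.
\end{enumerate}
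\end{lemma}

\begin{proof}
Let $H=G\cap P$, $H_2=H^\perp$, $H_1=H_2^\perp$ and $\widehat H=H_1\times H_2$. Put $K=Z_G(H_1)$. Then $H_2\le K$ and $H_1\le Z_G(K)\le Z_G(H_2)$. By Lemma \ref{alg}(4), $\widehat H$ has finite index in $KZ_G(K)$, so it is convex. It is reducible, so it has smaller rank than $G$. By Lemma \ref{alg} it acts cocompactly on a leaf. Since $H\times H_2$ is cocompact on $N$, the convex hull of some neighborhood of that leaf contains $N$. This proves (1).

In (2), Lemma \ref{alg}(3) gives $H^\perp=Z_G(H)$. This group is convex, and it is cocompact on each slice.
\end{proof}

\section{Interfaces}

We begin with the two kinds of extension.

\begin{defn}[Moves]
A {\it ray move} at a vertex $x$ is given by a point $p\in X$, and has length $t=d(p,x)$. A {\it reply with error $e$} is a vertex $z$ with
$$d(x,z)\le t+e,\qquad d(p,z)\ge 2t-e.$$
A {\it wall move} at $x$ with error $e$ is given by a length $t$ and a hyperplane $h$ with $|x,h|\ge e$. A {\it reply} is a vertex $z$ with
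$$|x,z|\le t+e,\qquad |z,h|\ge|x,h|+t-e.$$
A family of vertex sets is {\it ray-closed} if there are $K$ and $\alpha<1$ such that, for every member $M$ and every $t\ge1$, each ray move of length at most $t$ and error $Kt^\alpha$ at a point of $M$ has a reply in $M$. {\it Wall-closed} is defined in the same way.
\end{defn}

\begin{lemma}\label{monotone}
Let $z$ be a reply to a wall move $(h,t)$ at $x$ with error $e$. Then $x$ and $z$ are on the same side of $h$, and their gates on $h$ are within $2e$. If $h$ separates $x$ from a convex subcomplex $Q$, then $|z,Q|\ge|x,Q|+t-3e$, and a geodesic from $x$ to $z$ crosses at most $2e$ of the hyperplanes separating $x$ from $Q$.
\end{lemma}

\begin{proof}
If $h$ separated $x$ from $z$, we would have $|x,z|>|x,h|+|z,h|\ge t+e$. At least $t-e$ hyperplanes separate $z$ from both $x$ and $h$, and these also separate $z$ from $Q$. At most $2e$ other hyperplanes separate $x$ from $z$.
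\end{proof}

Given $h$, call $|x,h|$ the {\it height} of $x$. An edge at $x$ is {\it ascending}, {\it level} or {\it descending} according to its effect on height. A vertex $z$ is {\it above} $x$ if it is reached from $x$ along ascending edges.

\begin{defn}\label{levels}
The complex $Y$ has {\it no local factor separator} if there is $K_0$ such that, whenever $|x,h|\ge K_0$, the ascending edges at $x$ span a non-empty connected subgraph of the link, and each level edge at $x$ spans a square with an ascending edge.

It has {\it connected levels} if for each $C$ there are $K$ and $\alpha<1$ with the following property. Let $t\ge1$ and $|x,h|\ge Kt^\alpha$. Let $z$ and $z'$ each lie above a vertex within $C$ of $x$, at a height within $C$ of $|x,h|+t$. Then $z$ and $z'$ are joined by an edge path of replies to the wall move $(h,t)$ at $x$ with error $Kt^\alpha$.
\end{defn}

The next proof uses the fans of \cite{MRT}, for a height function in the sense of \cite{BB}.

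\begin{lemma}\label{fan}
If $Y$ has no local factor separator, then it has connected levels.
\end{lemma}

\begin{proof}
Join $z$ to $z'$ by descending, passing through $x$, and ascending. Every vertex of this path is above a vertex within $C$ of $x$. Suppose its least height $j$ is less than $|x,h|+t-C$. Replace each level edge at height $j$ by the other three sides of an ascending square. At each vertex of height $j$, both edges of the path are now ascending. A path joining them in the ascending link gives a fan of squares, and we replace the two edges by the outer boundary of the fan.

The least height has increased, and each new vertex is above an old one and has height at most $j+2$. Repeating this gives a path of replies with error $O(C+1)$.
\end{proof}

For the rest of this section $G$ is irreducible and not cyclic. We identify $G$ with an orbit of vertices. Since $G$ is torsion-free and acylindrically hyperbolic, it has a hyperbolically embedded free subgroup $\langle s_1,s_2,s_3\rangle$ \cite[Theorem 2.24]{DGO}. This subgroup is undistorted, and quasi-geodesics of $G$ with ends in it stay uniformly close to it \cite{Si}. So its geodesics are uniformly Morse in $G$. A {\it branch from $g$} is a sequence $g,gs_{i_1},gs_{i_1}s_{i_2},\dots$. It stays uniformly close to a ray of $X$, and so has an endpoint in $\partial X$.

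\begin{lemma}\label{branch}
There is $C$ with the following property. Let $g\in G$, and let $Q\subset X$ be a point, or a convex set with $d(g,Q)\ge C$. Then at least two of $s_1,s_2,s_3$ are {\rm good for $Q$}: if $p\in Q$ and $z$ lies on a branch from $g$ beginning with that letter, then $[p,z]$ passes within $C$ of $g$.
\end{lemma}

\begin{proof}
Two branches with different first letters are uniformly close to the two halves of a line $\ell$, with $\ell(0)$ near $g$. This line is uniformly Morse, hence uniformly contracting \cite[Theorem 2.9]{CS}. Let $\pi$ be the projection to $\ell$. We use two consequences of contraction \cite[\S3]{BF}. A geodesic from $p$ to a point of $\ell$ passes uniformly close to $\pi(p)$. For a uniform $c$, a geodesic whose projection contains $\ell[-c,c]$ passes uniformly close to $\ell(0)$.

By the second fact, $\pi(Q)$ misses one of the two rays of $\ell$ outside $\ell[-c,c]$. By the first, the conclusion holds for the branch on that side. So it cannot fail for two different letters.
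\end{proof}

\begin{defn}[Interface]
A set $U\subset G$ is {\it balanced} if $g\in U$ exactly when at least two of $gs_1,gs_2,gs_3$ lie in $U$. Its {\it interface} is the set of elements of $U$ that are adjacent to $G-U$ in a fixed Cayley graph.
\end{defn}

Interfaces do not depend on $X$. A connected set that passes near both $U$ and $G-U$ passes near the interface. The complement of a balanced set is balanced. So from each $g$ there are two branches, with different first letters, that stay on the same side of $U$ as $g$. One of these begins with a good letter.

\begin{lemma}\label{cone}
Suppose $\partial X$ is H\"older connected. There is $\theta\in(0,1)$ such that the following holds for each $C$ and all large $T$. Let $Q$ be closed and convex, let $d(x,Q)\ge T$, and let $q$ be the projection of $x$ to $Q$. Suppose two rays start within $C$ of $q$ and pass within $C$ of $x$. Then their endpoints lie in a connected set $\Lambda$, and there is a point $o$ within $O(T)$ of $x$, such that
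$$d(w,Q)\ge d(o,Q)+d(o,w)-O\bigl(T^\theta+T^{-\theta}d(o,w)\bigr)$$
for all $w$ on rays from $o$ to $\Lambda$.
\end{lemma}

\begin{proof}
Let $o$ be an orbit point near the point of $[q,x]$ at distance $T$ from $x$. The rays from $o$ to the two endpoints stay within $O(1)$ of $[q,x]$ for time $T$. So there is a connected $\Lambda$ whose rays from $o$ do the same for time $T^\theta$. Along them the convex function $d(\cdot,Q)$ has gained $T^\theta-O(1)$ by that time, and its slope is $1-O(T^{-\theta})$ afterwards.
\end{proof}

\begin{proposition}\label{ray}
$\partial X$ is H\"older connected if and only if the family of interfaces is ray-closed.
\end{proposition}

\begin{proof}
Suppose $\partial X$ is H\"older connected. Let $g$ be in the interface of $U$, and let $t=d(p,g)$ be large. Choose a branch in $U$ from $g$ and a branch in $G-U$ from a neighbor of $g$, both beginning with letters good for $p$. Apply Lemma \ref{cone} to the rays from $p$ to their endpoints, with $Q=\{p\}$ and $T=\sqrt t$. The points at distance $t$ along the rays from $o$ to $\Lambda$ form a connected set that passes near both branches. So it passes near a point of the interface, and this point is a reply with error $O(t^{1-\theta/2})$.

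For the converse we sum errors over scales, as in \cite{BM}. Let $\alpha$ be the exponent in ray-closedness, put $\beta=(1+\alpha)/2$, and fix $\gamma\in(\beta,1)$. Let $o$ be the base point, let $T$ be large, and suppose $d(\eta(T),\eta'(T))\le1$. Put
$$V=\{\zeta\in\partial X: d(\zeta(T),\eta(T))\le T^\gamma\},$$
and let $V^\circ$ be the subset where the inequality is strict. Rays in $V$ stay within $1$ of $\eta$ for time $T^{1-\gamma}$. So it suffices to show that $\eta$ and $\eta'$ are in one component of $V$.

If they are not, then $V=E\sqcup E'$ with $E,E'$ closed, $\eta\in E$ and $\eta'\in E'$. Let $U$ be the set of $g$ for which the ternary tree of positive words has a rooted binary subtree, all of whose branches from $g$ end in $E$. This set is balanced. If $g\to\zeta\in V^\circ$, then the endpoints of the branches from $g$ that begin with letters good for $o$ converge uniformly to $\zeta$. Hence eventually $g\in U$ if $\zeta\in E$, and $g\notin U$ if $\zeta\in E'$. It follows that the interface $M$ has no accumulation point in $V^\circ$. It also follows that $M$ has a point $g_0$ boundedly close to $\eta[T,\infty)\cup\eta'[T,\infty)$.

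Let $g_{k+1}\in M$ be a reply to the ray move given by $o$ at $g_k$, and put $t_k=d(o,g_k)$. Then $t_k\gtrsim(3/2)^kT$, and $[o,g_{k+1}]$ passes within $O(t_k^\beta)$ of $g_k$. At distance $T$ from $o$, the geodesics to $g_k$ and $g_{k+1}$ are therefore $O(Tt_k^{\beta-1})$ apart. These errors sum to $O(T^\beta)$. So the $g_k$ accumulate in $V^\circ$, a contradiction.
\end{proof}

\begin{proposition}\label{wall}
If $Y$ has connected levels, then the family of interfaces is wall-closed. If $\partial Y$ is H\"older connected, then $Y$ has connected levels.
\end{proposition}

\begin{proof}
Here $X=Y$ with its $\cat(0)$ metric. Let $g$ be a point of the interface of $U$, far from $h$. Take branches in $U$ and in $G-U$ as before, now good for the carrier of $h$. The geodesic from a vertex of either branch to its gate on $h$ passes near $g$, so this vertex is above a vertex near $g$. Choose a vertex of each branch at height $|g,h|+t+O(1)$. The path of replies joining them passes near the interface. This proves the first statement.

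For the second, take the path from $z$ to $z'$ with which the proof of Lemma \ref{fan} begins. We may assume $t$ is large. For each vertex $v$ of the path, Lemma \ref{branch} gives a ray $\rho_v$ that starts at the projection of $v$ to $h$ and passes near $v$. For consecutive vertices $v,v'$, apply Lemma \ref{cone} to $\rho_v$ and $\rho_{v'}$, with $Q=h$ and $T=\sqrt t$. Cut the rays from $o$ to $\Lambda$ at $\ell^1$ distance $|x,h|+t+C-|v,h|$ from $o$. This gives a connected set. Consecutive sets come within $O(T)$ of each other, and the first and last come within $O(T)$ of $z$ and $z'$.

Let $w$ lie in one of these sets, and let $w'$ be its projection to the $d(o,h)$-neighborhood of $h$. Then
$$d(o,w')^2\le d(o,w)^2-d(w,w')^2=O(t^2T^{-\theta}).$$
Since $w'$ is on the shortest path from $w$ to $h$, we have $|w,h|=|w',h|+|w,w'|$. Thus the sets, and geodesics across the gaps between them, are followed by a path of replies with error $O(t^{1-\theta/4})$.
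\end{proof}

\section{Simulating wall moves}

Consider a game in which a player chooses a move at the current vertex, and an opponent chooses a reply, which becomes the current vertex. The player {\it simulates} a given move at $x$ if, starting from $x$ and whatever replies are made, the player can stop at a reply to that move.

\begin{thm}\label{sim}
Let $(G,Y)$ be a special pair, with $G$ acting geometrically on $X$. There is $a$ such that the following holds for all $n\ge2$ and $R\ge n^a$. A move of either kind, with length at most $R$ and error $R/n$, can be simulated by at most $n^a$ moves of the other kind, with length at most $n^aR$ and error $R/n^a$.
\end{thm}

The proof is by induction on the rank of $G$, and occupies this section and the next. The trivial group presents no problem. A move shorter than its error is answered by standing still. Hence, as $a$ may be increased, it is enough to treat moves of length exactly $R$ and to obtain error $O(R/n)$.

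We write $n\ll n_1\ll n_2\ll\cdots$ to mean that each parameter is a sufficiently large fixed power of the one before. The exponent $a$ is chosen last. So the error $e$ of a single move is negligible in comparison with every length $R/n_i$.

Suppose a subgroup acts cocompactly on a convex subcomplex $Y'$ and on a closed convex set $X'\subset X$. If two vertices are within $s$ of $Y'$, a reply with error $e$ from one to the other projects to a reply with error $O(e+s)$. So the player can follow a strategy for $Y'$ and $X'$ until the play leaves the $s$-neighborhood of $Y'$. We call this {\it playing in $Y'$}.

\begin{lemma}\label{products}
If Theorem \ref{sim} holds in smaller rank, it holds when $G$ is cyclic or reducible.
\end{lemma}

\begin{proof}
By Lemma \ref{alg}, a finite index subgroup $H_1\times H_2$ acts cocompactly on a convex product $Y_1\times Y_2$. Here either both factors are non-trivial with trivial center, or $H_1$ is infinite cyclic. By Lemma \ref{convex}, it preserves a convex product $X_1\times X_2$, with $X_1=\mathbb R$ in the second case. We play in these products. If the hyperplane $h$ of the given move misses $Y_1\times Y_2$, then only boundedly many of those separating $h$ from $x$ miss it. By Lemma \ref{monotone} we may replace $h$ by one that does not, at distance $\gtrsim|x,h|$ from $x$.

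A move in one factor is also a move in the product. A reply with error $e\le t$ changes the other coordinate by $O(\sqrt{te})$, and projects to a reply with this error. For wall moves this follows from Lemma \ref{monotone}, and for ray moves from the Pythagorean theorem.

In the centerless case the two product decompositions agree up to bounded error. A wall move takes place in one factor, and we simulate it there. To simulate a ray move, we simulate its two projections in turn.

In the cyclic case only the projections to $Y_2$ and $X_2$ need agree. First simulate the projection of the given move to the second factor, if there is one. The position is then $O(R)$ from the start. It remains to correct the first coordinate by sliding along the fiber, using $O(n)$ moves of length $R/n$. Ray moves can slide in either direction. So can wall moves, because $Y_1$ is a quasi-line, each of whose hyperplanes is either uniformly bounded or uniformly quasi-dense, and bounded ones occur near every vertex. This description also shows that a wall move in $Y_1$, for a distant hyperplane, has a reply with bounded error, to which we can slide.
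\end{proof}

From now on $G$ is irreducible and not cyclic. By Lemma \ref{envelope} and induction, Theorem \ref{sim} holds in all envelopes with one exponent. Both remaining strategies have the same plan. We use the inductive hypothesis while the play stays near an envelope. Repeated exits from envelopes produce a chain of larger width, and width cannot exceed $|S|$. In each play we {\it mark} some positions $x_0,\dots,x_l$, beginning with the first and ending with the last.

We need one more maneuver. Suppose $d(q,x)\ge s=R/n'$. To {\it run from $q$} is to make repeated ray moves of length $s$, each given by a point on the geodesic from $q$ to the current position. Each move increases the distance from $q$ by at least $s/2$. Suppose $R/e$ is a large power of $n'$. By Lemma \ref{defect}, for each position $z$ of the run with $d(q,z)=O(R)$, the geodesic $[q,z]$ passes within $s/10$ of $x$.

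\begin{proposition}\label{simwall}
For each $k\ge1$ there is $b$ such that the following holds for $n\ge2$, $R\ge n^b$ and $|x_0,h|\ge R/n$. With at most $n^b$ ray moves, of length at most $n^bR$ and error $R/n^b$, the player can force a play as follows. The marked positions are on one side of $h$, consecutive ones are within $R/n$, and their gates on $h$ are within $R/n$ of the gate of $x_0$. Moreover, either
\begin{enumerate}
\item[(a)] $|x_l,h|\ge R$, or
\item[(b)] a chain of length $n$ and width at least $k$ separates $h$ from $x_l$, and is at distance at least $R/n^b$ from $x_l$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k=1$ no move is needed: take hyperplanes with a common label. Let $k>1$, and choose
$$n\ll n_1\ll m\ll n_2\ll n_3\ll n_4,\qquad \sigma=\frac R{n_1},\quad \mu=\frac R{n_2},\quad r=\frac R{n_3},\quad s=\frac R{n_4}.$$
The exponents that express $n_2,n_3,n_4$ as powers of $m$ will not depend on the choice of $m$. So we may assume that $m/\log n_4$ is as large as we wish.

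We stop as soon as a marked position satisfies (a). Note that if $g$ separates $h$ from two vertices, their gates on $h$ are no farther apart than their gates on $g$. We play $n+1$ rounds. A round begins with a hyperplane $g$ at distance $\gtrsim\sigma$ from the current position. At first $g=h$, and later $g$ separates $h$ from the position.

Apply the case $k-1$ to $g$, with $m^{|S|}$ in place of $n$, keeping its marked positions. Unless (a) results, Lemma \ref{pure} gives a pure chain $h_0,\dots,h_m$ that separates $g$ from the new position $x$, with $h_m$ nearest to $x$ and $|x,h_m|\ge\mu$.

\smallskip

{\bf Case 1.} The chain is narrow.

Run from the gate $q$ of $x$ on $h_0$, marking each position $z$. We claim that $z$ is beyond $h_1$. The geodesic $[q,z]$ has a point $x'$ within $s$ of $x$. If the claim fails, it meets $h_1,\dots,h_m$ on both sides of $x'$. Let $t_j$ and $t_j'$ be the distances from $x'$ to the nearest meetings with $h_j$ on the two sides. They are monotone in $j$ up to bounded error, they are $\gtrsim\mu$, and they are $O(R)$. Since $m/\log n_2$ is large, some $j$ satisfies
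$$|t_j-t_{j+1}|+|t'_j-t'_{j+1}|\le\epsilon(t_j+t_j'),$$
where $\epsilon$ is as small a constant as we wish. By Lemma \ref{bridge}, both meetings with $h_j$ are within $O(\epsilon(t_j+t'_j))$ of a bounded slice. But they are $t_j+t_j'$ apart. This proves the claim.

A hyperplane separating the gates of $x$ and $z$ on $h$ now crosses $h_0$ and $h_1$, and hence crosses their bounded slice. So the gate moves by $O(1)$, and the run reaches (a) while $d(q,z)=O(R)$.

\smallskip

{\bf Case 2.} The chain is wide.

Playing in the envelope $\widehat N$, repeatedly simulate the wall move $(h_m,r)$ with error $r/m$, and mark the results. Each completed simulation increases the distance from $h_m$ by at least $r/2$, and moves the gate by $O(r/m)$. So after $O(n_3)$ simulations, which move the gate by $O(R/m)$ in all, we have either (a) or a position $x$ with $|x,\widehat N|>s$. A simulation stays within $m^{O(1)}r$ of its start, so this $x$ is at least $\mu/2$ beyond $h_m$.

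Let $X'\subset X$ be the convex set corresponding to $\widehat N$, and let $q$ be the projection of $x$ to $X'$. Run from $q$, with steps comparable to $s$, until the position $z$ satisfies $|z,\widehat N|\ge\sigma$. Mark $z$. By convexity, on the part of $[q,z]$ after it passes $x$, the distance from $X'$ is at least half the distance from $q$. So $d(x,z)=O(\sigma)$. By Lemma \ref{bridge}, the distance from $q$ grows by a definite factor between meetings with different hyperplanes of the chain. Only $O(\log n_4)$ of them are met, so $z$ is beyond $h_2$.

Choose a hyperplane $g'$ separating $z$ from $\widehat N$, with $|z,g'|\gtrsim\sigma$. The shortest path from $z$ to $N$ crosses $g'$ and does not cross $h_2$. By Lemma \ref{bridge}, $g'$ cannot cross both $h_1$ and $h_2$. So $g'$ separates $h_1$ from $z$. The set $B(h_0,g')$ strictly contains $B(h_0,h_1)$, since otherwise $g'$ would cross $N$. Hence $|B(g,g')|\ge k$. The next round begins with $g'$.

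\smallskip

Each round moves the gate by $O(\sigma)$, and consecutive marked positions are $O(\sigma)$ apart. If all rounds are completed, the hyperplanes $g'$ form the chain in (b).
\end{proof}

To simulate a wall move $(h,R)$ at $x$, choose $h'$, equal to $h$ or separating $h$ from $x$, with $|x,h'|$ comparable to $R/n$. Apply the proposition to $h'$, with a power of $n$ and with $k=|S|+1$, so that (b) is impossible. The first marked position $z$ with $|z,h'|\ge R$ has $|x,z|\le R+O(R/n)$. At least $R-O(R/n)$ hyperplanes separate $z$ from both $x$ and $h'$, and hence from $h$. So $z$ is a reply with error $O(R/n)$.

\section{Simulating ray moves}

This direction is harder, because a geodesic of $X$ can cross a hyperplane and return. We keep the assumptions of the last section. Fix $R$ and a point $p$, which we may take to be a vertex, and write $\Delta=\Delta_p$. The {\it cost} of a play is $\sum\Delta(x_{i-1},x_i)$. Any two marked positions satisfy
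\begin{equation}\label{close}
d(x_i,x_j)\le|d(p,x_i)-d(p,x_j)|+\text{cost}.
\end{equation}

\begin{proposition}\label{simray}
For each $k\ge1$ there is $b$ such that the following holds for $n\ge2$, $1\le e\le R/n^b$ and $2R/n\le d(p,x_0)<2R$. With at most $n^b$ wall moves, of length at most $n^bR$ and error $e$, the player can force one of two outcomes.
\begin{enumerate}
\item[(a)] A position $z$ with $|d(p,z)-2R|\le R/n$ and $\Delta(x_0,z)\le R/n$.
\item[(b)] A play of cost at most $R/n$, with marked positions less than $2R$ from $p$, and a non-abelian chain of length $n$ and width at least $k$. Each hyperplane of the chain separates $p$ from $x_l$, is at distance at least $e$ from $x_l$, and passes within $R/n$ of a marked position.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $k$. Choose
$$n\ll n_1\ll n_2\ll n_3\ll m\ll n_4\ll n_5,\qquad \sigma=\frac R{n_2},\quad \mu=\frac R{n_3},\quad r=\frac R{n_4},\quad s=\frac R{n_5}.$$
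A pure chain of length $m$ is {\it valid at $x$} if at least $m/2$ of its hyperplanes separate $p$ from $x$ and are at distance at least $\mu$ from $x$.

We play at most $n_1$ rounds, each with three stages. Consecutive marked positions will be $O(\sigma)$ apart, and the total cost will be $O(n_1^2\sigma)$, which is much less than $R/n$. So we stop, with outcome (a), as soon as a marked position is at least $2R$ from $p$.

\smallskip

{\it Stage 1: search.} If $k=1$, no move is made. Consider the last $3|S|\mu$ edges of a geodesic from $p$ to the current position $x$. Among their hyperplanes, at least $m^{|S|}+1$ have a common label and are at distance at least $\mu$ from $x$. Lemma \ref{pure} gives a valid pure chain $\mathcal C=(h_0,\dots,h_m)$, numbered from $p$.

If $k>1$, apply the case $k-1$ with $n_4$ in place of $n$. Its outcome (a) gives ours. Otherwise keep its marked positions, and let $\mathcal C$ be a pure subchain of length $m$. It is non-abelian and has width at least $k-1$.

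In both cases each $h_j$ passes within $O(\mu)$ of a marked position $w_j$ of the search, and the search has cost at most $\mu$.

Suppose $\mathcal C$ is narrow. Repeat the wall move $(h_m,\sigma)$ until the position $z$ has $d(p,z)\ge2R$. This takes $O(n_2)$ moves, and $[p,z]$ meets each $h_j$ at a point $q_j$. Apply the pigeonhole principle to the pairs $(d(p,q_j),d(p,w_j))$, and use (\ref{close}) for the search. We find $i<j$ such that $d(q_i,q_j)$ and $d(w_i,w_j)$ are both $O(\mu)$. Then $q_i$ and $w_i$ are within $O(\mu)$ of the bounded slice $\Sigma(h_i,h_j)$. So $\Delta(w_i,z)=O(\mu)$, and $z$ satisfies (a).

We may therefore assume that $\mathcal C$ is wide, with envelope $\widehat N$. If $k>1$, make the wall move $(h_m,\sigma)$ once and mark the reply. The chain is now valid.

\smallskip

{\it Stage 2: advance.} This stage ends at the first position farther than $s$ from $\widehat N$, which we mark and call the {\it exit}. Suppose $\mathcal C$ is valid at $x$ and $|x,\widehat N|\le s$. By $(*)$, $[p,x]$ passes within $O(R/m)$ of $\widehat N$ at a point $\gtrsim\mu$ from $x$. By convexity, the point $u\in[p,x]$ at distance $r$ from $x$ is within $O(rn_3/m)$ of $\widehat N$. Playing in $\widehat N$, simulate with error $r/m$ the ray move given by the projection of $u$. All positions in this simulation are within $m^{O(1)}r\le\mu/2$ of $x$.

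If there is no exit, we reach a position $z$, which we mark. Lemma \ref{defect}(4) gives
$$\Delta(x,z)\le r/n_3,\qquad d(p,z)\ge d(p,x)+r/2.$$
We then repeat. If $k=1$ and $\mathcal C$ is no longer valid, we first replace it by a new search, which costs nothing. If $k>1$, it stays valid by Claim 1 below. The stage has $O(n_4)$ simulations, and its cost, including the exit, is $O(\mu)$.

\smallskip

{\it Stage 3: push.} In the $i$th round, record the current chain as $\mathcal C_i$, with region $N_i$ and envelope $\widehat N_i$. Go through all the recorded envelopes, the newest first. For each, make a wall move of length $\sigma$, for a hyperplane that separates the position from that envelope and is at distance at least $e$ from the position. Mark the replies. Claim 2 shows that such hyperplanes exist.

\smallskip

Call a stretch of play between moves of length $\sigma$ a {\it quiet period}; the search counts as a single such period. A round has at most two quiet periods, each of cost $O(\mu)$. This gives the bound on the total cost stated above. For marked positions in one quiet period, the number $\lambda$ of Lemma \ref{defect} is $O(\sqrt{R\mu})$, which is much less than $\sigma$. The {\it track} of the play follows an edge geodesic for each move of length $\sigma$, and one geodesic of $X$ across each quiet period. It has length $O(R)$.

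\smallskip

{\bf Claim 1.} If $k>1$, then $\mathcal C$ is valid after each completed simulation in Stage 2.

Let $x$ be the position at the start of the stage, and let $z$ be a later marked position in it. The slices $\Sigma_j=\Sigma(h_{j-1},h_j)$ are all $\gtrsim\sigma$ from $x$. By Lemma \ref{bridge}, $[p,x]$ passes within $R/\sqrt m$ of all but $O(\sqrt m)$ of them. By Lemmas \ref{envelope}(2) and \ref{defect}(3), $[x,z]$ stays $\gtrsim\sigma$ from the slices that are not exceptional. So does any prolongation of it by length $\mu$. By Lemma \ref{bridge}, such a path needs length $\gtrsim\sigma$ to pass from $h_j$ to $h_{j-1}$, unless $j$ is exceptional. It therefore meets only $O(\sqrt m+n_2)<m/2$ hyperplanes of $\mathcal C$.

\smallskip

{\bf Claim 2.} The pushes can be made. After round $i$, the track and the marked positions stay $\gtrsim\sigma$ from $\widehat N_i$, and at least $m/4$ hyperplanes of $\mathcal C_i$ separate $p$ from each vertex of the track.

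We argue by induction along the track. At the $i$th exit, at least $m/2$ hyperplanes of $\mathcal C_i$ separate $p$ from the position and are at least $\mu/2$ from it. As long as two hyperplanes of $\mathcal C_i$ separate $p$ from a position $x$, some geodesic from $p$ to $x$ meets $N_i$. So each hyperplane separating $x$ from $\widehat N_i$ also separates $x$ from $p$.

Thus every move of length $\sigma$ is made for a hyperplane separating the position from $p$. Apply Lemma \ref{monotone} with $Q=\{p\}$. Along the move, the distance to each $\widehat N_i$, and to each hyperplane separating the position from $p$, drops by at most $2e$. Since $n_1e$ is negligible in comparison with $s$ and $\mu$, all the pushes can be made, and they do not recross the $m/2$ hyperplanes of the newest chain. By the same lemma, the round ends at least $\sigma/2$ from every recorded envelope.

At the start $x$ of a later quiet period, $[p,x]$ passes within $O(R/m)$ of $\widehat N_i$, by $(*)$. By Lemma \ref{defect}(3), the distance in $X$ from $\widehat N_i$ drops by at most $O(\sqrt{R\mu})$ during the period, both on the track and at marked positions. We pass between the two metrics a bounded number of times before the next push restores the bound $\sigma/2$. So the distance stays $\gtrsim\sigma$, with a constant that does not depend on the round. By $(*)$, the track after round $i$ meets only $O(n_2)<m/4$ hyperplanes of $\mathcal C_i$. This completes the induction.

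\smallskip

{\bf Claim 3.} The regions $N_i$ are distinct.

By (\ref{close}), two of the positions $w_j$ for a chain are within $O(\mu)$ of each other. By Lemma \ref{bridge}, its region passes within $O(\mu)$ of them. By Claim 2, no earlier recorded region does.

\smallskip

Suppose all $n_1$ rounds are completed. By Lemma \ref{bridge} and Claim 2, at most one hyperplane of $\mathcal C_i$ is within $e$ of $x_l$. So $\mathcal C_i$ has three hyperplanes $f_i<g_i<f_i'$ with a common label that separate $p$ from $x_l$ and are at least $e$ from $x_l$. Here $<$ is the order from $p$. Keep $2n+1$ of the chains for which this label and the letter set $B$ are the same. All the chosen hyperplanes are then nested. Renumber so that $g_1\le g_2\le\cdots$.

We claim that $f_i'<g_{i+1}$. Suppose not. If $f'_{i+1}\le f_i'$, the pair $(g_{i+1},f'_{i+1})$ lies between $f_i$ and $f_i'$. If $f_{i+1}\ge f_i$, the pair $(f_{i+1},g_{i+1})$ does. In the remaining case $(f_i,f_i')$ lies between $f_{i+1}$ and $f'_{i+1}$. All these pairs have letter set $B$, so $N_i=N_{i+1}$, contrary to Claim 3.

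Therefore $P(g_i,g_{i+2})$ contains the parabolic subgroups $P_i$ and $P_{i+1}$ of two of the chains. These are distinct and have the same letters, so $B(g_i,g_{i+2})$ strictly contains $B$. If $G\cap P_i$ and $G\cap P_{i+1}$ commuted, the second would normalize $P_i$. This would give $P_{i+1}\le P_i\times P_i^\perp$, and so $P_{i+1}=P_i$. Hence $g_1,g_3,\dots,g_{2n+1}$ is a non-abelian chain of width at least $k$, and (b) holds.
\end{proof}

Now take $k=|S|+1$ and $R=d(p,x_0)$. Outcome (b) is impossible, and outcome (a) is a reply to the ray move with error $2R/n$. This completes the proof of Theorem \ref{sim}.

\section{Proof of the Main Theorem}

\begin{lemma}\label{closed}
Let $(G,Y)$ be a special pair, with $G$ acting geometrically on $X$. A family of vertex sets is ray-closed if and only if it is wall-closed.
\end{lemma}

\begin{proof}
Suppose the family is closed for one kind of move, with constants $K$ and $\alpha$. Choose $c>0$ so small that $n=\lfloor R^c\rfloor$ satisfies $K(n^aR)^\alpha\le R/n^a$ for all large $R$. In a simulation from Theorem \ref{sim} that starts in a member $M$, the opponent can then choose every reply in $M$. So moves of the other kind, of length at most $R$, have replies in $M$ with error $O(R^{1-c})$.
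\end{proof}

\begin{thm}\label{main}
Suppose two commensurable virtually special groups act geometrically on $\cat(0)$ spaces $X$ and $X'$. Then $\partial X$ is H\"older connected if and only if $\partial X'$ is.
\end{thm}

\begin{proof}
After passing to finite index, the group $G$ of one special pair acts geometrically on both spaces. We use induction on its rank. The trivial group has empty boundary.

Suppose $G$ is cyclic or reducible. As in Lemma \ref{products}, a finite index subgroup splits as $H_1\times H_2$, and both spaces contain quasi-dense convex products. The $i$th factors carry geometric actions of $H_i$, which has smaller rank, except that in the cyclic case both first factors are $\mathbb R$. Lemma \ref{join} and induction apply.

Otherwise, Proposition \ref{ray} and Lemma \ref{closed} show that $\partial X$ is H\"older connected if and only if the family of interfaces is wall-closed. This condition does not involve $X$.
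\end{proof}

\begin{thm}\label{criterion}
Suppose $G$ is the fundamental group of a compact special cube complex with universal cover $Y$, and $G$ is neither cyclic nor virtually a product of two infinite groups. The $\cat(0)$ boundaries of $G$ are H\"older connected if and only if $Y$ has connected levels. This holds if $Y$ has no local factor separator.
\end{thm}

\begin{proof}
By Lemma \ref{alg}, $G$ is irreducible. Combine Propositions \ref{ray} and \ref{wall} with Lemmas \ref{closed} and \ref{fan}.
\end{proof}

\begin{cor}\label{racg}
Suppose $W$ is a one-ended right-angled Coxeter group and $\Gamma$ is not a join. Let a group commensurable with $W$ act geometrically on a $\cat(0)$ space $X$. Then $\partial X$ is H\"older connected if and only if $\Gamma$ has no VFS.
\end{cor}

\begin{proof}
Let $Y$ be the Davis complex. The commutator subgroup $G$ of $W$ acts freely on $Y$ with compact special quotient \cite{HW}. It is acylindrically hyperbolic by \cite[Corollary 2.13]{MO}, so Theorem \ref{criterion} applies to it. By Theorem \ref{main} we may take $X=Y$. If $\Gamma$ has a VFS, then $\partial Y$ is not locally connected \cite[Theorem 3.2]{MRT}.

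Suppose there is no VFS, and let $|x,h|\ge1$. Let $K$ consist of the label of $h$ and the labels on a shortest path from $h$ to $x$. The first letter of this path does not commute with the label of $h$, so $\langle K\rangle$ is infinite. Identify the link of $x$ with $\Gamma$. The level edges form $lk(K)$, and the descending edges form a clique $D\subset K$. The ascending edges are those outside $C=lk(K)\cup D$.

The set $K-D$ is non-empty, and its elements are ascending and adjacent to all of $lk(K)$. If $\Gamma-C$ were disconnected, then $(C,lk(K),K)$ would be a VFS. So $Y$ has no local factor separator, and $\partial Y$ is H\"older connected.
\end{proof}

\end{document}
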